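\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\lb}{LB}

\begin{document}

\title{Dependent rounding with random even sets, and a short proof for scheduling on unrelated machines to minimize completion time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a dependent-rounding algorithm for bipartite graphs in which each right-node has a weight and each left-node has an ordering of its edges. Every edge follows a lazy random walk until it becomes integral. The walks are coupled so that the variance of the weight selected from any prefix of an ordering equals the expected duration of the \emph{longest} walk in that prefix. Under independent rounding it would be the \emph{sum} of the expected durations.

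This yields a short proof of the theorem of Harris (2024) that weighted completion time on unrelated machines has a $1.398$-approximation, and that its semidefinite relaxation has integrality gap at most $1.398$. The proof uses no clustering, size classes, random shift or computer calculation. It gives the ratio $4/3$. A change of two constants gives $21/16 = 1.3125$, slightly below the ratio $1.3168$ of Tong \& Xu (2026).
\end{abstract}

\section{Introduction}

A dependent-rounding algorithm turns a fractional vector $\vec x$ into a random integral vector $\vec X$ that has mean $\vec x$ and obeys the constraints of the problem at hand. When the objective is a convex quadratic, the expected loss from this step is a combination of variances of the form $\Var(\sum_{e \in S} w_e X_e)$. To improve on independent rounding, we must reduce these variances.

The usual method is to group items of similar size and impose \emph{strong negative correlation} on the pairs in each group. For scheduling on unrelated machines to minimize weighted completion time, this method led to the $1.398$-approximation of Harris \cite{harris}. Its analysis is long, because the savings must be added up over groups that differ in scale and may be only partly filled.

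In this paper we bound the variances directly, with one process that treats all sizes together. This gives a short proof of Harris's scheduling theorem, with a better constant.

\subsection{Definitions and results for bipartite rounding}

Let $G = (U \cup V, E)$ be a simple bipartite graph with left-nodes $U$ and right-nodes $V$, and let $\Gamma(z)$ denote the set of edges at a node $z$. Each right-node $v$ has a weight $w_v > 0$, and we put $w_e = w_v$ for $e \in \Gamma(v)$. Each left-node $u$ has a linear order on $\Gamma(u)$. A \emph{prefix} is an initial segment of one of these orders. We write $z_+ = \max\{z, 0\}$.

\begin{theorem}
\label{thm:round}
Let $\vec x \in [0,1]^E$ satisfy $\sum_{e \in \Gamma(v)} x_e = 1$ for every right-node $v$. The algorithm \textsc{EvenRound} runs in expected polynomial time and returns $\vec X \in \{0,1\}^E$ such that:
\begin{itemize}
\item[(A1)] Every right-node $v$ has $\sum_{e \in \Gamma(v)} X_e = 1$.
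\item[(A2)] Every edge $e$ has $\bE[X_e] = x_e$.
\item[(A3)] For every prefix $S$, and all $a \in (0,1]$ and $c > 0$,
$$
\Var \Bigl( \sum_{e \in S} w_e X_e \Bigr) \leq \frac{c^2}{4} \ln \frac{1}{a} + a \sum_{e \in S} x_e w_e^2 + (1-a) \sum_{e \in S} x_e w_e (w_e - c)_+ .
$$
\end{itemize}
\end{theorem}

With $a = 1$, property (A3) is the familiar bound $\sum x_e w_e^2$ for independent rounding. In general, one additive charge of order $c^2$ reduces the contribution of all edges of weight at most $c$ to an $a$ fraction of that bound. The algorithm does not depend on $a$ or $c$, so we may choose them separately for each prefix.

\subsection{Scheduling on unrelated machines}

In the problem $R || \sum_j w_j C_j$, each job $j \in \mathcal J$ has a weight $w_j$ and takes time $p^{(i)}_j$ on machine $i \in \mathcal M$. A schedule assigns each job to a machine and orders the jobs on each machine. Its cost is $\sum_j w_j C_j$, where $C_j$ is the time at which $j$ finishes.

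Independent rounding gives the ratio $1.5$ \cite{schulz,sethuraman,skutella}. Bansal, Srinivasan \& Svensson \cite{bss} were the first to go below this, using a semidefinite program (SDP) and strong negative correlation. After improvements in \cite{li20,imshadloo,imli}, Harris \cite[Theorem 3]{harris} proved that there is a randomized $1.398$-approximation and that the SDP has integrality gap at most $1.398$. His proof combines correlated Exponential variables, a clustering of randomly shifted size classes, and several optimizations carried out in Mathematica.

We know of three later improvements, and each also relies on a computer. Harris, Li, Raju \& Valieva \cite{dirichlet} substitute a new rounding scheme into the same framework and find the ratio $1.387$ numerically. Li \cite{li25} obtains $1.36 + \eps$ by iterative rounding of the configuration LP, again within randomly shifted size classes. Tong \& Xu \cite{tongxu} sharpen the analysis of Li's algorithm to $1.3168 + \eps$, using a $232$-cell certificate checked by interval arithmetic.

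We prove the following, which contains both assertions of Harris's theorem.

\begin{theorem}
\label{thm:main}
Any feasible solution of the SDP can be rounded, in expected polynomial time, to a schedule whose expected cost is at most $4/3$ times the objective value of that solution.

Consequently, the SDP has integrality gap at most $4/3 < 1.398$, and $R || \sum_j w_j C_j$ has a randomized $(4/3 + \eps)$-approximation algorithm for every fixed $\eps > 0$.
\end{theorem}

Proposition~\ref{prop:better} replaces $4/3$ by $21/16$. The only scheduling results we quote are Smith's rule and the solvability of the SDP, both stated in Section~\ref{sec:sdp}.

The simplification comes from one idea. In each round we move a \emph{uniformly random even subset} of the fractional edges at each job, with signs that cancel in consecutive pairs on each machine. A single fractional edge then moves with probability $1/2$. A prefix moves only if it contains an odd number of moving edges, which also has probability $1/2$. So a whole prefix accumulates variance at the same rate as a single edge. All that remains is to estimate how long one edge stays fractional, which is a gambler's-ruin calculation.

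Several ingredients come from earlier work. Rounding by mean-zero steps follows Gandhi, Khuller, Parthasarathy \& Srinivasan \cite{gandhi}. Pairing consecutive entries and alternating signs to control prefixes is a classical device, used for unweighted matrix rounding in \cite{dfko,doerrklein}. Random even subgraphs have been used to detect small cuts \cite{pritchard}. From Li \cite{li25} we take the idea of letting the weights play the role of job sizes, so that a job's size is the same on every machine. The reduction to prefixes is from \cite{bss}. Our lower bound on the SDP (Lemma~\ref{lem:lb}) is a special case of the one in \cite[Section 4.2]{harris}, in the form that Tong \& Xu \cite{tongxu} prove for the configuration LP. To our knowledge, the rounding process as a whole and its analysis through lifetimes are new.

\paragraph{Note:} Like \cite{li25,tongxu}, we use the fact that $w_j$ does not depend on the machine. This is the setting in which Harris states his theorem, but his proof also extends to machine-dependent weights and ours does not. His separate theorem on pairwise correlations \cite[Theorem 1]{harris} is neither used nor reproved here.

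\section{The bipartite rounding algorithm}
\label{sec:round}

The algorithm maintains values $y_e$, starting from $y_e = w_e x_e$, which satisfy
\begin{equation}
\label{eq:inv}
y_e \geq 0 \ \text{ for all $e \in E$}, \qquad \sum_{e \in \Gamma(v)} y_e = w_v \ \text{ for all $v \in V$}.
\end{equation}
Call an edge \emph{live} if $0 < y_e < w_e$. By (\ref{eq:inv}), a right-node with a live edge has at least two live edges. We refer to one iteration of the loop below as a \emph{round}.

\medskip

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{$\textsc{EvenRound}(\vec x)$}
Set $y_e = w_e x_e$ for each edge $e$.\;
\While{some edge is live}{
Let $\delta$ be the smallest value $y_e$ of a live edge.\;
Each right-node independently picks a uniformly random subset of even size (possibly empty) of its live edges. Call the picked edges \emph{active}.\;
Each right-node splits its active edges into pairs, by any fixed rule.\;
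Each left-node lists its active edges in order and pairs the first with the second, the third with the fourth, and so on. The last may be left unpaired.\;
Give the active edges signs $\sigma_e \in \{-1, +1\}$ that are opposite on every pair. \label{line:sign}\;
Draw a single uniform $\xi \in \{-1,+1\}$, and add $\xi \sigma_e \delta$ to $y_e$ for each active edge $e$.\;
}
\Return the vector with entries $X_e = y_e / w_e$.\;
\end{algorithm}

\medskip

The signs in Line~\ref{line:sign} exist because the pairs form two matchings on the set of active edges, and a union of two matchings is bipartite. Each round preserves (\ref{eq:inv}): the changes at a right-node cancel in pairs, and no active edge has value below $\delta$. An edge that is not live never changes again.

For an edge-set $S$, write $y(S) = \sum_{e \in S} y_e$. The next lemma is the key property of the algorithm.

\begin{lemma}
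\label{lem:step}
Let $S$ be a prefix or a single edge, and condition on the history before a round. If $S$ contains a live edge, then $y(S)$ changes in that round by $+\delta$, $-\delta$ or $0$, with probabilities $1/4$, $1/4$ and $1/2$ respectively. Otherwise $y(S)$ does not change.
\end{lemma}
\begin{proof}
In either case the active edges of $S$ are paired with each other, apart from one if their number is odd. So $y(S)$ is unchanged if this number is even, and it changes by $\pm \delta$ if it is odd. The factor $\xi$ makes the two signs equally likely.

Suppose $e \in S$ is live. Its right-node has another live edge $f$. Toggling both $e$ and $f$ is a bijection on the even subsets at that node, so $e$ is active with probability $1/2$. The other edges of $S$ belong to other right-nodes, whose choices are independent. Hence the number of active edges in $S$ is odd with probability $1/2$.
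\end{proof}

\begin{proposition}
\label{prop:basic}
The expected number of rounds is at most $4|E|$, and (A1) and (A2) hold.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:step}, in each round a given live edge of value $\delta$ drops to zero with probability $1/4$. This bounds the expected number of rounds. At termination each $y_e$ is $0$ or $w_e$, so (\ref{eq:inv}) gives (A1). Each $y_e$ is a bounded martingale, which gives (A2).
\end{proof}

The values $y_e$ are always bounded integer combinations of their initial values, so their bit-lengths stay polynomial. The algorithm therefore runs in expected polynomial time.

We now turn to (A3). Place the rounds consecutively on a time axis starting at $0$, where a round with step size $\delta$ occupies a half-open interval $[\tau, \tau + \delta^2/2)$. The \emph{lifetime} $T_e$ of an edge is the total length of the rounds at whose start $e$ is live.

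\begin{lemma}
\label{lem:var}
If $S$ is a nonempty prefix or a single edge, then
$$
\Var \Bigl( \sum_{e \in S} w_e X_e \Bigr) = \bE \Bigl[ \max_{e \in S} T_e \Bigr].
$$
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:step}, $y(S)$ is a martingale. The conditional variance of its increment in a round equals the length $\delta^2/2$ of that round if $S$ contains a live edge, and is zero otherwise. Martingale increments are orthogonal. So the variance of $y(S)$ after $n$ rounds is the expected total length of those among the first $n$ rounds that start with a live edge in $S$. Let $n \rightarrow \infty$, using bounded convergence for the variance and monotone convergence for the length.
\end{proof}

For a single edge this says $\bE[T_e] = w_e^2 x_e (1 - x_e)$. The state of the algorithm is just the vector $\vec y$, so we can apply this formula with any reachable state as the starting point:
\begin{equation}
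\label{eq:remaining}
\text{at the start of any round, the expected remaining lifetime of $e$ is $y_e (w_e - y_e)$.}
\end{equation}
This quantity is bounded, and a bound on the expected remaining lifetime forces an exponential tail. We use the following version of this standard argument.

\begin{lemma}
\label{lem:tail}
For every edge $e$, and all $b \in (0, w_e]$ and $s \geq 0$, we have
$$
\bE[ (T_e - s)_+ ] \leq x_e w_e \bigl( w_e - b + b \, \ee^{-4s/b^2} \bigr).
$$
\end{lemma}
\begin{proof}
Write $T = T_e$, $w = w_e$ and $y_0 = x_e w_e$. Let $Y$ be the value of $y_e$ at the start of the round that covers time $s$, or its final value if there is no such round. The length of a round is known at its start, so $Y$ is the value of $y_e$ at a stopping time, and $\bE[Y] = y_0$.

At this stopping time the remaining lifetime of $e$ is at least $(T-s)_+$, and $e$ is live if and only if $T > s$. If $e$ is live, then $Y(w-Y) = (w-b) Y + Y(b-Y) \leq (w-b) Y + b^2/4$. If it is not, then $Y(w-Y) = 0 \leq (w-b) Y$. So (\ref{eq:remaining}) gives
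\begin{equation}
\label{eq:ode}
\bE[ (T - s)_+ ] \leq \bE[ Y (w-Y) ] \leq (w-b) y_0 + \frac{b^2}{4} \Pr(T > s).
\end{equation}

Define $H(s) = \bE[(T-s)_+] - (w-b) y_0$. Since $\bE[(T-s)_+] = \int_s^{\infty} \Pr(T > r) \, \mathrm{d}r$, the function $H$ is Lipschitz, with $H'(s) = -\Pr(T > s)$ almost everywhere. Thus (\ref{eq:ode}) reads $H \leq -\frac{b^2}{4} H'$, which means that $\ee^{4s/b^2} H(s)$ is non-increasing. Finally, $H(0) = y_0 (w - y_0) - (w-b) y_0 \leq b y_0$. Hence $H(s) \leq b y_0 \ee^{-4s/b^2}$.
\end{proof}

\begin{proposition}
\label{prop:A3}
Property (A3) holds.
\end{proposition}
\begin{proof}
Let $s = \frac{c^2}{4} \ln \frac{1}{a}$. As in \cite{lairobbins}, we bound a maximum by
$$
\max_{e \in S} T_e \leq s + \sum_{e \in S} (T_e - s)_+.
$$
For each $e \in S$, apply Lemma~\ref{lem:tail} with $b = \min\{c, w_e\}$. Then $\ee^{-4s/b^2} \leq a$, so
$$
\bE[(T_e - s)_+] \leq x_e w_e (w_e - b + ab) = a x_e w_e^2 + (1-a) x_e w_e (w_e - c)_+.
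$$
Lemma~\ref{lem:var} now gives the claim.
\end{proof}

This completes the proof of Theorem~\ref{thm:round}.

\section{Scheduling to minimize completion time}

Jobs of weight zero can be run last at no cost, so we assume that all $w_j > 0$. For each machine $i$, list the jobs in non-increasing order of $p^{(i)}_j / w_j$, breaking ties arbitrarily. Write $j \preceq_i k$ if $j = k$ or $j$ comes before $k$ in this list. The scheduling algorithm has three steps:
\begin{itemize}
\item Solve the SDP below, obtaining a fractional assignment $x^{(i)}_j$.
\item Run \textsc{EvenRound}, with the machines as left-nodes, the jobs as right-nodes, the weights $w_j$, and the orders $\preceq_i$. Assign job $j$ to the machine $i$ with $X^{(i)}_j = 1$.
\item On each machine $i$, run the assigned jobs in the \emph{reverse} of the order $\preceq_i$.
\end{itemize}

\subsection{The SDP relaxation}
\label{sec:sdp}

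Smith's rule \cite{smith} states that non-decreasing order of $p_j/w_j$ is optimal on a single machine. So the last step is optimal for the given assignment $X$, and its cost is $\sum_i \sum_{j \preceq_i k} w_j p^{(i)}_k X^{(i)}_j X^{(i)}_k$.

The relaxation of \cite{bss}, which is also the one used in \cite{harris}, replaces each product $X^{(i)}_j X^{(i)}_k$ by a variable $x^{(i)}_{j,k} = x^{(i)}_{k,j} \in [0,1]$. Writing $x^{(i)}_j = x^{(i)}_{j,j}$, it is:
\begin{align*}
\text{minimize} \quad & \sum_{i \in \mathcal M} \sum_{j \preceq_i k} w_j p^{(i)}_k x^{(i)}_{j,k} \\
\text{subject to} \quad & \sum_{i \in \mathcal M} x^{(i)}_j = 1 && \text{for all $j \in \mathcal J$}, \\
& \begin{pmatrix} 1 & (x^{(i)}_k)_k \\ (x^{(i)}_j)_j & (x^{(i)}_{j,k})_{j,k} \end{pmatrix} \text{ is positive-semidefinite} && \text{for all $i \in \mathcal M$}.
\end{align*}
Every assignment gives a feasible solution of the same cost. For any fixed $\eps > 0$, a feasible solution within a factor $1+\eps$ of the optimum can be found in polynomial time; see \cite{bss}.

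\subsection{Restricting to one machine and one prefix}

Fix a machine $i$ and drop the superscript $(i)$. Number the jobs $1, \dots, n$ according to $\preceq_i$. Put $r_j = p_j / w_j$ and $r_{n+1} = 0$, so that $r_1 \geq \dots \geq r_{n+1}$. Since $p_k = w_k \sum_{\ell \geq k} (r_{\ell} - r_{\ell+1})$, this machine contributes
\begin{equation}
\label{eq:prefix}
\sum_{j \leq k} w_j p_k x_{j,k} = \sum_{\ell=1}^n (r_{\ell} - r_{\ell+1}) \sum_{j \leq k \leq \ell} w_j w_k x_{j,k}
\end{equation}
to the SDP objective. The same identity, with $X_j X_k$ in place of $x_{j,k}$, gives its contribution to the cost of the schedule. The coefficients $r_{\ell} - r_{\ell+1}$ are nonnegative, so it is enough to compare the inner sums for each $\ell$.

From now on we fix $\ell$, and all sums over $j$ or $k$ run over the prefix $\{1, \dots, \ell\}$. Define
$$
L = \sum_j x_j w_j, \qquad Q = \sum_j x_j w_j^2, \qquad F = \sum_{j,k} x_{j,k} w_j w_k, \qquad \Delta = \Var \Bigl( \sum_j w_j X_j \Bigr).
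$$
Let $\lb$ and $Z$ denote the inner sum in (\ref{eq:prefix}) for the SDP solution and for the schedule respectively. Then $Z = \frac12 \bigl( \sum_j w_j^2 X_j + (\sum_j w_j X_j)^2 \bigr)$, and by (A2) we have
\begin{equation}
\label{eq:ZLB}
\bE[Z] = \tfrac12 (Q + L^2 + \Delta), \qquad \lb = \tfrac12 (Q + F).
\end{equation}

\section{Computing the approximation ratio}

Property (A3) is an upper bound on $\Delta$. We now derive a lower bound on $F$ of a similar shape, and compare the two.

\subsection{The lower bound}

\begin{lemma}
\label{lem:lb}
For every $t \geq 0$ we have $F \geq 2 t L - t^2 + \sum_j x_j (w_j - t)_+^2$.
\end{lemma}
\begin{proof}
Let $u_j = \min\{w_j, t\}$. The terms $x_{j,k} (w_j w_k - u_j u_k)$ are nonnegative, so by keeping only those with $j = k$ we get
$$
F \geq \sum_j x_j (w_j^2 - u_j^2) + \sum_{j,k} x_{j,k} u_j u_k.
$$
The semidefinite constraint, applied to the vector $(-t, u_1, \dots, u_{\ell}, 0, \dots, 0)$, shows that the last sum is at least $2t \sum_j x_j u_j - t^2$. Finally, $w_j^2 - u_j^2 + 2 t u_j = 2 t w_j + (w_j - t)_+^2$, both when $w_j \leq t$ and when $w_j > t$.
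\end{proof}

We will use the choice $t = 3L/4$, which gives
\begin{equation}
\label{eq:F}
F \geq \tfrac{15}{16} L^2 + \sum_j x_j \bigl( w_j - \tfrac34 L \bigr)_+^2.
\end{equation}

\subsection{Combining the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (\ref{eq:prefix}), it suffices to show that $\bE[Z] \leq \frac43 \lb$. If $L = 0$, then $Z = 0$. Otherwise apply (A3) with $a = 1/3$ and $c = 0.9 L$. Since $0.81 \ln 3 < 1$, we get
$$
\Delta \leq \tfrac14 L^2 + \tfrac13 Q + \tfrac23 \sum_j x_j w_j (w_j - 0.9 L)_+.
$$
Every $w \geq 0$ satisfies $w (w - 0.9L)_+ \leq 2 (w - \frac34 L)_+^2$. This is clear for $w \leq 0.9L$, and for larger $w$ the right side minus the left side is $(w - 1.05 L)^2 + (0.15 L)^2$. Therefore, by (\ref{eq:F}),
$$
L^2 + \Delta \leq \tfrac13 Q + \tfrac43 \Bigl( \tfrac{15}{16} L^2 + \sum_j x_j \bigl( w_j - \tfrac34 L \bigr)_+^2 \Bigr) \leq \tfrac13 Q + \tfrac43 F.
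$$
Adding $Q$ to both sides and using (\ref{eq:ZLB}) gives $\bE[Z] \leq \frac43 \lb$.
\end{proof}

The running time can also be made polynomial in the worst case. If \textsc{EvenRound} has not finished after $4|E|/\eps$ rounds, which has probability at most $\eps$, then round the original $\vec x$ independently instead. Independent rounding has $\Delta \leq Q$, and Lemma~\ref{lem:lb} with $t = L$ gives $L^2 \leq F$, so it has $\bE[Z] \leq 2 \lb$. The ratio thus increases by at most $2 \eps$.

The constants above were chosen to keep the arithmetic easy. A different choice gives a better ratio for the same algorithm.

\begin{proposition}
\label{prop:better}
Theorem~\ref{thm:main} holds with $21/16$ in place of $4/3$.
\end{proposition}
\begin{proof}
Scale the weights so that $L = 1$, and apply (A3) with $a = 5/16$ and $c = 8/9$. We have $\ee^{7/6} > 2.718 \, (1 + \frac16 + \frac{1}{72}) > \frac{16}{5}$, so $\frac{c^2}{4} \ln \frac1a < \frac{16}{81} \cdot \frac76 < \frac{59}{256}$. Hence
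$$
\Delta \leq \tfrac{59}{256} + \tfrac{5}{16} Q + \tfrac{11}{16} \sum_j x_j w_j \bigl( w_j - \tfrac89 \bigr)_+.
$$
Every $w \geq 0$ satisfies $11 w (w - \frac89)_+ \leq 21 (w - \frac34)_+^2$. Indeed, for $w > \frac89$ the right side minus the left side is $10 w^2 - \frac{391}{18} w + \frac{189}{16}$, whose discriminant $(152881 - 153090)/324$ is negative. Since $1 + \frac{59}{256} = \frac{21}{16} \cdot \frac{15}{16}$, inequality (\ref{eq:F}) yields $1 + \Delta \leq \frac{5}{16} Q + \frac{21}{16} F$. By (\ref{eq:ZLB}), this is the statement $\bE[Z] \leq \frac{21}{16} \lb$.
\end{proof}

\end{document}
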